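\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\renewenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\claim}[1]{\par\smallskip\noindent\textit{Claim #1:}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Rulings and families of curves on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
First we use a ruling of minimal degree to put a nef divisor on a complex rational surface in a normal form. Then we read off from this form the theorem of Lubbes and Schicho on minimal degree families, including the classification on which their induction rests.
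\end{abstract}

\section{Introduction}

A rational surface in projective space is swept out by rational curves in many ways, and one may ask for the families whose curves have the least degree. On the plane these are the families of lines, and on a nonsingular cubic surface they are the $27$ pencils of conics. The main result of Lubbes and Schicho \cite[Theorem~46]{LS}, which they modeled on a theorem about lattice polygons, answers the question for all rational surfaces. It compares a polarized surface $(X,D)$ with its adjoint $(X',D')$, polarized by $D+K$. The minimal degree drops by $2$ (by $3$ for the plane), and the minimal degree families on $X$ are pulled back from $X'$. A table covers the pairs at which adjunction stops.

Their proof is an induction along the chain of successive adjoints. It takes from the literature the finiteness of this chain, Manin's list of the pairs at which it ends, and the classification of families of conics in \cite{Sch}. The theorem is applied in \cite{L14}, and in \cite{L19} the complex classification is recovered from a real one. This second proof, the only other one that we know, also runs along the adjoint chain and starts from the list of its possible ends.

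In this paper we give a proof that needs none of these inputs. Among the fibrations of $X\ncong\PP^2$ by nonsingular rational curves we choose one of least degree $m$. Blowing down curves in its fibres yields a number $t$ and an explicit effective expression for $D+tK$ (\S\ref{sec:rulings}). Intersecting this expression with a family shows that $m$ is the minimal degree and that all families of degree $m$ have canonical degree $-2$. This replaces the induction. Intersecting the same expression with $D$ gives the table (\S\ref{sec:main}). We assume only the textbook facts in Remark~\ref{rem:facts}.

The blowing down procedure is classical. It is a version for nef divisors of the $\sharp$-minimal models of Iitaka \cite{Iit}; see also \cite{CC}, which \cite{L14} mentions as an approach to families up to Cremona equivalence, and the related reduction of divisor classes in \cite{Hb}. Intersecting $D+tK$ with moving curves is the method behind the Noether--Fano inequalities \cite{Isk}. Proposition~\ref{prop:fam}.a and the use of the identities (\ref{eq:adj}) come from \cite{LS}, and we include their proofs. Our contribution is the observation that a single ruling of minimal degree yields all the rest.

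The recursion is proved exactly as stated in \cite{LS}. The printed table needs three corrections. The entry $D^2$ for $D=2L$ should be $4$. The pairs with $D^2=0<DK$ are missing, and our proof covers them as well. The entry ``infinitely many'' in the last row has exceptions, which we determine. The last two points are illustrated in \S\ref{sec:examples}.

\subsection{Overview}

The proof consists of the following steps:
\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
problem & solution & method \\ \hline
normal form of $D$ & Lemma~\ref{lem:form} & choose a ruling of minimal degree \\ \hline
optimal families are tight & Lemma~\ref{lem:tight} & intersect the normal form with $F$ \\ \hline
table of minimal pairs & Proposition~\ref{prop:table} & intersect the normal form with $D$ \\ \hline
recursion & Theorem~\ref{thm:main} & projection formula \\ \hline
\end{tabular}
\end{center}

\subsection{Guide for reading}

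We keep the terminology of \cite{LS} and recall what we need of it. Longer proofs are divided into numbered claims, each followed by its justification. The proof of Theorem~\ref{thm:main} does not depend on \S\ref{sec:examples}.

\section{Families}

Throughout, $X$ is a nonsingular complex projective rational surface with canonical class $K$. Divisor classes may have rational coefficients. We write $L$ for the class of lines on $\PP^2$ and for its pullbacks.

\begin{remark}\label{rem:facts}\textbf{(references)}
We use the following facts from \cite[Chapters I--V]{Bea} and \cite[Chapter V]{Har}.
\begin{itemize}
\item[\textbf{a)}] An irreducible curve $C$ satisfies $C^2+KC=2p_a(C)-2\ge-2$ (adjunction formula). A class $A\in\Pic X$ satisfies $h^0(A)+h^0(K-A)\ge1+\frac12A(A-K)$ (Riemann--Roch).
\item[\textbf{b)}] A $(-1)$-curve can be blown down, and a birational morphism $\pi:X\to Y$ onto a nonsingular surface is a composition of blowups. Let $E_1,\dots,E_r$ be the total transforms on $X$ of their exceptional curves; we call these the \emph{exceptional divisors} of $\pi$. Each $E_i$ contains a $(-1)$-curve, namely its component that was created last. We have $K^2=K_Y^2-r$ and, for every class $D$,
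\[ K=\pi^*K_Y+\sum E_i,\qquad D=\pi^*\pi_*D-\sum (DE_i)E_i. \]
If $D$ is nef then so is $\pi_*D$.
\item[\textbf{c)}] A \emph{ruling} is a morphism $X\to\PP^1$ with general fibre $\PP^1$. Its fibre class $P$ satisfies $P^2=0$ and $KP=-2$, and the components of a reducible fibre have negative self-intersection. Every $X\ncong\PP^2$ has a ruling.
\item[\textbf{d)}] A ruling without reducible fibres is that of a Hirzebruch surface $\FF_e$ with $e\ge0$. The Picard group of $\FF_e$ is generated by $P$ and a section $C_0$ with $C_0^2=-e$. We have $K=-2C_0-(e+2)P$, so $KC_0=e-2$ and $K^2=8$. If $e=0$ then $C_0$ is a fibre of a second ruling. If $e=1$ then blowing down $C_0$ gives $\PP^2$, and $P=L-C_0$.
\end{itemize}
\end{remark}

\begin{definition}\textbf{(family)}
A \emph{family} $F=(F_i)_{i\in I}$ on $X$ is given by a nonsingular projective curve $I$ and an irreducible surface $U\subset I\times X$ that dominates both factors, such that the general fibre $F_i\subset X$ is an irreducible curve. We identify families with the same general members, and in intersection products $F$ stands for a general member. We call $F$
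\begin{itemize}
\item \emph{rational} if its general member has geometric genus $0$,
\item \emph{tight} if it is rational and $KF=-2$,
\item a \emph{fibration family} if its members are the fibres of a rational map $X\dashrightarrow I$.
\end{itemize}
We use one letter for a ruling, its fibre class and its family of fibres. On $\PP^2$ we write $F\subset L$ if $F$ consists of lines.
\end{definition}

\begin{definition}\textbf{(pullback of families)}
Let $\mu:X\to X'$ be a birational morphism. The \emph{pullback} $\mu^\circledast F'$ of a family $F'$ on $X'$ consists of the strict transforms of its general members. Since $\mu$ is an isomorphism between dense open sets, $\mu^\circledast$ is a bijection between the rational families on $X'$ and those on $X$.
\end{definition}

\begin{proposition}\label{prop:fam}\textbf{(properties of rational families)}
Let $F$ be a rational family on $X$.
\begin{itemize}
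\item[\textbf{a)}] The class of $F$ is nef and $KF\le-2$.
\item[\textbf{b)}] If $P$ is a ruling and $PF=0$ then $F=P$.
\item[\textbf{c)}] The tight fibration families are exactly the rulings.
\end{itemize}
\end{proposition}

\begin{proof}
A given irreducible curve differs from the general member of $F$, so $F$ is nef. Let $W$ be a resolution of $U$, let $\rho:W\to X$ be the projection, and let $G$ be a general fibre of $W\to I$. Then $G$ is a nonsingular rational curve with $G^2=0$, so $G$ is nef and $K_WG=-2$. We have $K_W=\rho^*K+R$, where the ramification divisor $R$ is effective. Hence $KF=\rho^*K\cdot G=-2-RG\le-2$, which proves \textbf{a)}.

If $PF=0$ then a general member of $F$ lies in a general fibre of $P$, which proves \textbf{b)}.

If $F$ is a fibration family then $I\cong\PP^1$, the morphism $\rho$ is birational, and $R$ contains all curves contracted by $\rho$. If $F$ is also tight then $RG=0$, so these curves lie in fibres of $W\to I$. Hence $W\to I$ descends to a ruling of $X$. Conversely, rulings are tight. This proves \textbf{c)}.
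\end{proof}

\section{Minimal degree rulings on rational surfaces}
\label{sec:rulings}

\begin{lemma}\label{lem:form}\textbf{(normal form)}
Let $D$ be a nef divisor on $X\ncong\PP^2$. Let $P$ be a ruling for which the nonnegative integer $m=DP$ is minimal. There exist a number $t\ge0$ and a birational morphism $\pi:X\to Y$ with exceptional divisors $E_1,\dots,E_r$ such that
\begin{equation}\label{eq:form}
D+tK=N+\sum_{i=1}^r(t-m_i)E_i,\qquad 0\le m_i:=DE_i\le t,
\end{equation}
where either
\begin{itemize}
\item[(I)] $Y=\FF_e$ with ruling induced by $P$, $\;t=m/2$, and $N=aP$ with $a\ge0$; or
\item[(II)] $Y=\PP^2$, $\;t<m/2$, $\;DL=m+t$, and $N=(m-2t)L$.
\end{itemize}
\end{lemma}

\begin{proof}
By Remark~\ref{rem:facts}.b, the equation in (\ref{eq:form}) holds for all $\pi$ and $t$ with $N=\pi^*(\pi_*D+tK_Y)$. Moreover $m_i\ge0$ because $D$ is nef. It remains to choose $\pi$ and $t$.

\claim{1} There is a birational morphism $\sigma:X\to\FF_e$, compatible with $P$, whose exceptional divisors satisfy $DE_i\le m/2$.

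Suppose that $P$ has a reducible fibre. Each of its components $C$ has $C^2<0$, and thus $KC\ge-1$, with equality only for $(-1)$-curves. As $KP=-2$, the fibre contains at least two $(-1)$-curves, counted with multiplicity. As $D$ is nef and $DP=m$, one of them has degree at most $m/2$. We blow it down. The ruling descends, and the image of $D$ is nef and has degree $m$ on it. We repeat this until no reducible fibre is left.

\smallskip
Let $s=\sigma_*D\cdot C_0\ge0$. The class $\sigma_*D+\frac m2K_{\FF_e}$ is orthogonal to $P$, so it equals $aP$ for some $a$. Intersecting with $C_0$ gives
\[ a=s+\tfrac m2(e-2). \]
If $a\ge0$ then (I) holds with $\pi=\sigma$.

\claim{2} If $a<0$ then $e=1$ and $s<m/2$.

Clearly $e\le1$. If $e=0$ then $\sigma^*C_0$ is a ruling of degree $s=m+a<m$, against the choice of $P$.

\claim{3} If $a<0$ then (II) holds with $t=s$.

Let $\pi:X\to\PP^2$ be $\sigma$ followed by the blowdown of $C_0$. From $L=P+\sigma^*C_0$ we get $DL=m+s$, and thus $N=(m-2s)L$. Let $p\in\PP^2$ be any point blown up by $\pi$, with exceptional divisor $E_p$. The lines through $p$ give a ruling $L-E_p$ of degree $m+s-DE_p$. By the choice of $P$ we have $DE_p\le s$. Each $E_i$ lies over such a point $p$, and then $E_p-E_i$ is effective or zero. Hence $m_i\le DE_p\le s$.
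\end{proof}

\begin{remark}\label{rem:classes}\textbf{(classes of rulings)}
The lemma contains the well-known fact that the rulings are exactly the nef classes $D\in\Pic X$ with $D^2=0$ and $DK=-2$. Indeed, for such a class, intersecting (\ref{eq:form}) with $D$ gives $-2t\ge0$. So $t=0$ and $D=N$. Now $D^2=0$ excludes (II), and $DK=-2$ gives $D=P$.
\end{remark}

\section{Minimal degree families on polarized rational surfaces}
\label{sec:main}

\begin{definition}\textbf{(mprs and optimal families)}
A \emph{minimally polarized rational surface (mprs)} is a pair $(X,D)$ such that $D$ is nef and movable (in particular $\dim|D|\ge1$) and $DC>0$ for every $(-1)$-curve $C$. It is \emph{minimal} if $\dim|D+K|\le0$ or $D^2=0$. Let $v(X,D)$ be the minimum of $DF$ over all rational families $F$. The rational families that attain it are called \emph{optimal}, and they form the set $S(X,D)$.
\end{definition}

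\begin{example}\label{ex:plane}\textbf{(the plane)}
For $d\ge1$ we have $v(\PP^2,dL)=d$ and $S(\PP^2,dL)=\{F\mid F\subset L\}$. These families have $KF=-3$, and the pencils among them are fibration families.
\end{example}

For an mprs with $X\ncong\PP^2$ we use the notation of Lemma~\ref{lem:form}. Each $E_i$ contains a $(-1)$-curve, so $1\le m_i\le t$. Thus $t<1$ forces $r=0$ and $X=Y$, which excludes (II):
\begin{equation}\label{eq:small}
\text{if } t<1 \text{ then } X=\FF_e,\quad m=2t\in\{0,1\}\quad\text{and}\quad D+tK=aP.
\end{equation}

\begin{lemma}\label{lem:tight}\textbf{(tight)}
Let $(X,D)$ be an mprs with $X\ncong\PP^2$.
\begin{itemize}
\item[\textbf{a)}] The ruling $P$ is optimal, so $v(X,D)=m$.
\item[\textbf{b)}] Every optimal family is tight.
\item[\textbf{c)}] A tight family $F$ is optimal if and only if $NF=m-2t$ and $E_iF=0$ whenever $m_i<t$.
\end{itemize}
\end{lemma}

\begin{proof}
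Let $F$ be a rational family. Intersecting (\ref{eq:form}) with $F$ gives
\[ DF-m=\bigl(NF-(m-2t)\bigr)+\sum(t-m_i)E_iF+t(-KF-2). \]
The first term is nonnegative, because $PF\ge0$ in case (I) and $LF\ge1$ in case (II). The other terms are nonnegative by Proposition~\ref{prop:fam}.a. This proves \textbf{a)}, and it proves \textbf{b)} if $t>0$. If $t=0$ then $D=aP\ne0$ by (\ref{eq:small}), so $P$ is the only optimal family by Proposition~\ref{prop:fam}.b, and it is tight. Part \textbf{c)} says that all terms vanish.
\end{proof}

\begin{proposition}\label{prop:table}\textbf{(classification of optimal families on minimal mprs)}
Every minimal mprs $(X,D)$ has an optimal fibration family. Unless $D^2=0<DK$, the pair occurs in the following table, where $P$ is a ruling and $n,c$ are positive integers.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $D$ & $D^2$ & $X\cong\PP^2$ & optimal families & $v(X,D)$ & tight \\ \hline
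1 & $D=nP$ & $0$ & no & $P$ & $0$ & yes \\
2 & $2D+K=nP$ & $n+2$ & no & $P$ & $1$ & yes \\
3 & $2D+K=0$ & $2$ & no & $1$ or $2$ rulings & $1$ & yes \\
4 & $D=L$ & $1$ & yes & $F\subset L$ & $1$ & no \\
5 & $D=2L$ & $4$ & yes & $F\subset L$ & $2$ & no \\
6 & $D+K=0$ & $9$ & yes & $F\subset L$ & $3$ & no \\
7 & $D+K=0$ & $1,\dots,8$ & no & all tight families & $2$ & yes \\
8 & $D+cK=0$ & $0$ & no & all tight families & $2c$ & yes \\ \hline
\end{tabular}
\end{center}
In rows 7 and 8 the optimal fibration families are all the rulings, that is, all nef classes $Q\in\Pic X$ with $Q^2=0$ and $KQ=-2$.
\end{proposition}

\begin{proof}
The first assertion follows from Example~\ref{ex:plane} and Lemma~\ref{lem:tight}.a. From now on we exclude the pairs with $D^2=0<DK$.

\claim{1} We have $D(D+K)\le0$.

If $D^2=0$ then this is our assumption. Otherwise $h^0(D+K)\le1$, and the claim follows from Riemann--Roch since $h^0(-D)=0$.

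\smallskip
For $(\PP^2,dL)$ the claim says that $d\le3$, so Example~\ref{ex:plane} gives rows 4--6. Now let $X\ncong\PP^2$. By Lemma~\ref{lem:tight}, the optimal families are tight and have degree $m$.

\claim{2} If $t<1$ then we are in row 1, 2 or 3.

We use (\ref{eq:small}) and Proposition~\ref{prop:fam}.b. If $m=0$ then $D=aP$, which is row 1. If $m=1$ then $2D+K=nP$ for an integer $n\ge0$, and $8=K^2=(2D-nP)^2$ gives $D^2=n+2$. An optimal family $F$ satisfies $nPF=2DF+KF=0$, so for $n>0$ we obtain row 2. If $n=0$ then $2-e=2DC_0$ is even and nonnegative. So either $e=2$ and $D=C_0+2P$, or $e=0$ and $D=C_0+P$. Now $DF=1$ forces $F=P$ in the first case, and $F=P$ or $F=C_0$ in the second. This is row 3.

\claim{3} If $t\ge1$ then we are in row 7 or 8.

By Claim 1 we have $DK\le-D^2\le0$. Intersecting (\ref{eq:form}) with $D$ gives
\[ D(D+K)+(t-1)DK=DN+\sum m_i(t-m_i). \]
The terms on the left are nonpositive and those on the right are nonnegative, so all of them vanish. Since $m\ge2t>0$, the equation $DN=0$ puts us in case (I) with $N=0$. Since $m_i\ge1$, all $m_i$ equal $t$. Hence $D=-tK$, $\;m=2t$, $\;(t-1)K^2=0$ and $0\le K^2=8-r$. If $K^2>0$ then $t=1$, which is row 7. If $K^2=0$ then $r=8$ and $c=t=m_1$ is an integer, which is row 8. In both rows $DF=-tKF$, so all tight families are optimal. The last assertion follows from Proposition~\ref{prop:fam}.c and Remark~\ref{rem:classes}.
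\end{proof}

\begin{definition}\label{def:cases}\textbf{(adjoint relation and case distinction)}
Let $(X,D)$ be an mprs that is not minimal. An \emph{adjoint relation} $(X,D)\stackrel{\mu}{\to}(X',D')$ successively blows down the $(-1)$-curves orthogonal to $D+K$, and ends with an mprs $(X',D')$ where $D'=\mu_*(D+K)$. Thus $\mu^*D'=D+K$ by Remark~\ref{rem:facts}.b. The cases of \cite{LS} are:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & $(X,D)$ & $(X',D')$ \\ \hline
B0 & minimal & -- \\ \hline
B1 & $X\cong\PP^2$ & $X'\cong\PP^2$ \\ \hline
B2 & $X\ncong\PP^2$ & $X'\cong\PP^2$ \\ \hline
B3 & $X\ncong\PP^2$ & $X'\ncong\PP^2$, minimal \\ \hline
B4 & $X\ncong\PP^2$ & $X'\ncong\PP^2$, not minimal \\ \hline
\end{tabular}
\end{center}
\end{definition}

\begin{theorem}\label{thm:main}\textbf{(optimal families and minimal degree \cite[Theorem~46]{LS})}
Let $(X,D)$ be an mprs and, if it is not minimal, let $(X,D)\stackrel{\mu}{\to}(X',D')$ be an adjoint relation. Let $B\subset X'$ be the finite set where $\mu^{-1}$ is undefined. For $p\in\PP^2$ let $L'_p$ be the pencil of lines through $p$.
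\begin{itemize}
\item[\textbf{a)}] In case B0, $S(X,D)$ and $v(X,D)$ are given by Proposition~\ref{prop:table}, or by Lemma~\ref{lem:tight} if $D^2=0<DK$.
\item[\textbf{b)}] In case B1, $S(X,D)=\{F\mid F\subset L\}$ and $v(X,D)=v(X',D')+3$.
\item[\textbf{c)}] In case B2, $S(X,D)=\{\mu^\circledast L'_p\mid p\in B\}$ and $v(X,D)=v(X',D')+2$.
\item[\textbf{d)}] In cases B3 and B4, $S(X,D)=\{\mu^\circledast F'\mid F'\in S(X',D')\}$ and $v(X,D)=v(X',D')+2$.
\end{itemize}
\end{theorem}

\begin{proof}
Part \textbf{a)} has been proved. Part \textbf{b)} follows from Example~\ref{ex:plane}, since $D'=D-3L$.

Let $E_1,E_2,\dots$ now denote the exceptional divisors of $\mu$, and let $K'$ be the canonical class of $X'$. Every rational family on $X$ has the form $F=\mu^\circledast F'$, and the projection formula gives
\begin{equation}\label{eq:adj}
DF=D'F'-KF,\qquad KF=K'F'+\sum E_iF.
\end{equation}
Hence $DF\ge v(X',D')+2$, with equality if and only if $F'$ is optimal and $F$ is tight. So it suffices to determine the optimal $F'$ with tight pullback, and to see that there is at least one.

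\claim{1} In case B2 these are the pencils $L'_p$ with $p\in B$, and $B\ne\emptyset$.

The optimal $F'$ are the families of lines, and for them $KF=-3+\sum E_iF$. As $KF\le-2$, the family $F$ is tight if and only if $\sum E_iF>0$. This means that the general line of $F'$ meets the finite set $B$, that is, $F'=L'_p$ for some $p\in B$. The set $B$ is not empty because $X\ncong X'$.

\claim{2} In cases B3 and B4 every optimal $F'$ has a tight pullback.

Lemma~\ref{lem:tight}.b for $(X',D')$ gives $K'F'=-2$. So $KF\ge-2$ by (\ref{eq:adj}), and $KF=-2$ by Proposition~\ref{prop:fam}.a.
\end{proof}

\section{Examples of minimal degree families on rational surfaces}
\label{sec:examples}

\begin{example}\textbf{(cases B3 and B4)}
The surface of degree $8$ in the last example of \cite{LS} is treated there with six adjoint relations. Its nonsingular model is the plane blown up in ten points, with
\[ D=19L-7E_1-6(E_2+\dots+E_9)-4E_{10}. \]
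The ruling $P=L-E_1$ has degree $12$, and $D+6K=P+2E_{10}$. So every rational family $F$ satisfies $DF\ge PF+12$. Hence $v(X,D)=12$ and $S(X,D)=\{P\}$.
\end{example}

\begin{example}\textbf{(case B0 with $D^2=0<DK$)}
Let $X$ be the blowup of the $16$ base points of a general pencil of plane quartics, and let $D=4L-\sum E_i$ be the fibre class. Reducible quartics have codimension $3$, so all fibres are irreducible and no $(-1)$-curve is orthogonal to $D$. Thus $(X,D)$ is a minimal mprs with $D^2=0$ and $DK=4$, which fits no row of the table in \cite[Proposition~44]{LS}. Here $D+K=L$, so the argument for case B2 shows that $v(X,D)=3$ and that the optimal families are the $16$ rulings $L-E_i$.
\end{example}

\begin{example}\textbf{(case B0: the number of rulings in row 8)}
Let $(X,D)$ be in row 8, so that $D=-cK$ and $K^2=0$. Let $V\subseteq K^\perp\subset\Pic X\otimes\mathbf{Q}$ be spanned by $K$ and the irreducible curves orthogonal to $K$. We show that there are infinitely many optimal fibration families if and only if $V\ne K^\perp$.

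\claim{1} If $V=K^\perp$ then there are finitely many rulings.

Choose finitely many irreducible curves $C_j$ that together with $K$ span $K^\perp$. A member of $|D|$ through a point of $C_j$ contains $C_j$, so every ruling $Q$ satisfies $0\le QC_j\le QD=2c$. These integers and $KQ=-2$ determine $Q$ up to adding a multiple $xK$. Since $(Q+xK)^2=-4x$, they determine the ruling.

\claim{2} If $V\ne K^\perp$ then there are infinitely many rulings.

Choose $\beta\in2\Pic X$ orthogonal to $V$ and not proportional to $K$. We use the standard translation of the Picard lattice of a Halphen surface (compare \cite{CD}):
\[ T(A)=A-(AK)\beta+\bigl(A\beta-\tfrac12(AK)\beta^2\bigr)K. \]
Expanding shows that $T$ is an isometry of $\Pic X$ that fixes $V$ pointwise, and that its inverse is obtained by replacing $\beta$ with $-\beta$. For every irreducible curve $C$ the class $A=T^{-1}(C)$ is effective. Indeed, if $KC=0$ then $A=C$. Otherwise $KC<0$, so $A(A-K)=C^2-KC\ge-2-2KC\ge0$ and $D(K-A)=cKC<0$, and Riemann--Roch applies. For a ruling $P$ we therefore have $T(P)C=PA\ge0$, so $T(P)$ is a ruling by Remark~\ref{rem:classes}. As $T(P)\equiv P+2\beta$ modulo $K$, the multiples of $\beta$ give infinitely many rulings.

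\smallskip
Both cases occur for $D=-K$ on the blowup of the nine base points of a pencil of cubics. For a general pencil all fibres are irreducible, so $V=\mathbf{Q}K$. The Hesse pencil, spanned by $x^3+y^3+z^3$ and $xyz$, contains four triangles. Two sides from each give eight classes with a negative definite intersection matrix. Together with $K$ they span the $9$-dimensional space $K^\perp$, so this surface has only finitely many optimal fibration families.
\end{example}

\begin{thebibliography}{99}
\bibitem{Bea} A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.
\bibitem{CC} A.~Calabri and C.~Ciliberto, Birational classification of curves on rational surfaces, \emph{Nagoya Math. J.} 199 (2010); arXiv:0906.4963.
\bibitem{CD} S.~Cantat and I.~Dolgachev, Rational surfaces with a large group of automorphisms, \emph{J. Amer. Math. Soc.} 25 (2012); arXiv:1106.0930.
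\bibitem{Hb} B.~Harbourne, Complete linear systems on rational surfaces, \emph{Trans. Amer. Math. Soc.} 289 (1985), 213--226.
\bibitem{Har} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.
\bibitem{Iit} S.~Iitaka, Birational geometry of plane curves, \emph{Tokyo J. Math.} 22 (1999), 289--321.
\bibitem{Isk} V.~A.~Iskovskikh, On the Noether--Fano inequalities, arXiv:math/0412523.
\bibitem{L14} N.~Lubbes, Minimal families of curves on surfaces, \emph{J. Symbolic Comput.} 65 (2014); arXiv:1302.6687.
\bibitem{L19} N.~Lubbes, Minimal degree rational curves on real surfaces, \emph{Adv. Math.} 345 (2019); arXiv:1806.04911.
\bibitem{LS} N.~Lubbes and J.~Schicho, Lattice polygons and families of curves on rational surfaces, \emph{J. Algebraic Combin.} 34 (2011), 213--236; arXiv:1102.0435.
\bibitem{Sch} J.~Schicho, The multiple conical surfaces, \emph{Beitr\"age Algebra Geom.} 42 (2001), 71--87.
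\end{thebibliography}

\end{document}
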